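\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\ph}{\varphi}

\title{On a problem of Erd\H{o}s on the derivative of the distribution of Euler's function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
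We prove that the property conjectured by Erd\H{o}s for the distribution function $F$ of $\ph(n)/n$, that of having nowhere a finite positive derivative, fails for functions which agree with $\ph$ to any given order. Namely, for each $A$, it is enough to move $\ph(p)$ by at most $p^{-A}$, at $O(X^{1/A})$ primes $p\leq X$, to obtain a prescribed positive derivative at almost any prescribed point. The question for $\ph$ itself is not decided. For $F$, we determine the multifractal spectrum: the points of local exponent $\alpha\in[0,1]$ form a set of Hausdorff dimension $\alpha$, and no other exponents occur. We also show that, almost everywhere, the difference quotients of $F$ decay like a negative power of the logarithm, and we bound the size of the set of possible counterexamples to the conjecture.
\end{abstract}

\section*{Introduction}
\subsection{The distribution of Euler's function and a question of Erd\H{o}s}
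By a theorem of Schoenberg \cite{Sc}, the multiplicative function $n\mapsto \ph(n)/n$ has a continuous distribution function\footnote{Given $f:\N\to(0,\infty)$, we let $F_f(u)$ be the natural density of $\{n\colon f(n)/n\leq u\}$, whenever it exists. Thus $F=F_\ph$.} $F$, which is strictly increasing on $[0,1]$. Erd\H{o}s \cite{Er39} proved that $F$ is purely singular, so $F'=0$ almost everywhere. The largest increments of $F$ are well understood: we have $F(u+r)-F(u)\ll1/\log(1/r)$ (see \cite{Er74}), and this order is attained at the end-point~$1$, where $F$ was studied in detail by Tenenbaum and Toulmonde \cite{Te-To}. For recent work on the analogous laws over shifted primes, see \cite{Se}.

Much less is known about the points at which $F$ is neither very steep nor very flat. Erd\H{o}s \cite{Er95} offered a prize for a proof or a disproof of the following statement (Problem~50 in \cite{Bl}):
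\beq\label{conj}
\mbox{there is no $u$ such that $F'(u)$ exists and $0<F'(u)<+\infty$.}
\eeq
Singularity alone says nothing about \eqref{conj}, as the latter concerns all points. On the other hand, the known arguments about $F$ are robust. For example, the singularity theorem in \cite{Er39} uses only the order of magnitude of the relevant additive function at the primes. It is therefore natural to ask whether \eqref{conj} also holds for the multiplicative functions which behave like $\ph$ at the primes.

\subsection{Main aim of the paper}
Our main aim is to answer the latter question in the negative, even when ``behave like'' is given a very strict meaning. We then turn to $F$ itself and show that, for small $r>0$,
\beq\label{mapa}
\begin{array}{ll}
F(u+r)-F(u)\geq r\,(\log\frac1r)^{-C}&\text{for all }u\in(0,1),\\[1ex]
F(u+r)-F(u)\leq r\,(\log\frac1r)^{-1+o(1)}&\text{for almost all }u\in(0,1),
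\end{array}
\eeq
and we compute the multifractal spectrum of $F$. The precise statements follow.

\subsubsection{Multiplicative functions close to Euler's function}
\begin{Th}\label{t:main}
Let $A\geq2$ and $c>0$. For almost every $u\in(0,1)$ there is a multiplicative function $f:\N\to(0,\infty)$, with $f(p^\ell)=p^{\ell-1}f(p)$ for $\ell\geq1$, such that:\\
(i) $|f(p)-\ph(p)|\leq p^{-A}$ for all primes $p$;\\
(ii) $f(p)=\ph(p)$ for all but $O(X^{1/A})$ primes $p\leq X$;\\
(iii) $F_f$ is purely singular, it is differentiable at $u$, and $F_f'(u)=c$.
\end{Th}

\begin{Remark}
We stress that Theorem~\ref{t:main} neither proves nor disproves \eqref{conj}, so we fall short of Erd\H{o}s' original problem. It shows that a proof of \eqref{conj} has to distinguish $\ph$ from all the functions satisfying (i) and (ii). In particular, it cannot rest only on an asymptotic expansion of $\ph(p)$ of a fixed order, or on estimates which are insensitive to so sparse a set of primes.
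\end{Remark}

The idea of the proof is as follows. The law of $\log(n/\ph(n))$ has a sharp peak at each value taken by this function, and by moving a few values at primes we can translate some of the peaks to a neighbourhood of a given point. Many small peaks, placed at random at distance about $h$ from the point, imitate Lebesgue measure at the scale $h$. However, each peak has a tail, and the tails of all the earlier peaks have infinite total mean density. Their {\em typical} density is finite because the law is singular. We do not compute it. Instead, we show that it changes slowly with the scale and that, at each scale, one can supply exactly what is missing (Proposition~\ref{p:feedback}).

\subsubsection{The size of the increments}
The next result makes \eqref{mapa} precise. Its part (ii) is a quantitative form of the singularity theorem, while (iii) restricts the set of possible counterexamples to \eqref{conj}.

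\begin{Th}\label{t:incr}
(i) There is an absolute constant $C$ such that, for each compact $J\subset(0,1)$, all $u\in J$ and all $0<r<r_0(J)$, we have
$$F(u+r)-F(u)\geq r\Big(\log\frac1r\Big)^{-C}.$$
(ii) For almost every $u$, as $r\to0$,
$$F(u+r)-F(u-r)\ll_u \frac{r\,(\log\log\frac1r)^3}{\log\frac1r}.$$
(iii) The set $\{u\colon 0<F'(u)<+\infty\}$ has $\sigma$-finite Hausdorff measure for the gauge function $r\mapsto r\log\frac1r/\log\log\frac1r$.
\end{Th}

\subsection{Local exponents}
For $u\in(0,1)$, the {\em local exponent} of $F$ at $u$ is
$$d(u):=\liminf_{r\to0}\frac{\log\big(F(u+r)-F(u-r)\big)}{\log r}.$$

\begin{Th}\label{t:spec}
We have $0\leq d(u)\leq1$ for all $u\in(0,1)$. For each $\alpha\in[0,1]$ and each non-empty open interval $J\subset(0,1)$, the set $\{u\in J\colon d(u)=\alpha\}$ is non-empty and has Hausdorff dimension $\alpha$.
\end{Th}

The only deep arithmetic input in the paper is Huxley's theorem on primes in short intervals. It is used in Appendix, Section~\ref{s:app}.

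\section{The probabilistic model}\label{s:model}
We pass to the variable $x=-\log u$. Set
$$a_p:=-\log\Big(1-\frac1p\Big)\in\Big(\frac1p,\frac2p\Big),\qquad g(n):=\sum_{p|n}a_p=\log\frac n{\ph(n)}.$$
Let $\xi_p\in\{0,1\}$ be independent random variables with $\Prob(\xi_p=1)=1/p$. By the Erd\H{o}s--Wintner theorem \cite{Er-Wi}, if $0<b_p\ll1/p$ then $n\mapsto\sum_{p|n}b_p$ has a continuous limit law $\mu_b$, which is the law of $\sum_p\xi_pb_p$. We write $\mu$ for $\mu_a$. Thus
\beq\label{zmiana}
F_f(u)=\mu_b([-\log u,\infty))\quad\text{for}\quad f(n)=n\prod_{p|n}e^{-b_p}.
\eeq

Throughout, $B(x,r)=[x-r,x+r]$, and $|E|$ is the Lebesgue measure of $E\subset\R$ or the cardinality of a finite set $E$ of primes. For a finite measure $\sigma$ on $\R$, of total mass $\|\sigma\|$, we set $\cM\sigma(x):=\sup_{r>0}\sigma(B(x,r))/r$. We use the following classical facts (see \cite[Chapter~7]{Ru}):
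\beq\label{weak}
|\{x\colon \cM\sigma(x)>t\}|\ll\|\sigma\|/t\quad\text{for all }t>0,
\eeq
and, if $\sigma$ is singular, then
\beq\label{sing}
\lim_{r\to0}\frac{\sigma(B(x,r))}r=\left\{\begin{array}{ll}0&\text{for Lebesgue almost all }x,\\ +\infty&\text{for $\sigma$-almost all }x.\end{array}\right.
\eeq

In this section, $\cP$ is a fixed set of primes which {\bf omits $O(y^{1/2})$ primes up to $y$}, and the implied constants may depend on it. A {\em $\cP$-number} is a square-free number whose prime factors belong to $\cP$. We let $\la$ be the law of $X:=\sum_{p\in\cP}\xi_pa_p$. For $y\geq1$, write
$$X=g(n_y)+T_y,\quad n_y:=\prod_{p\leq y,\ p\in\cP}p^{\xi_p},\quad V(y):=\prod_{p\leq y,\ p\in\cP}\Big(1-\frac1p\Big).$$
The variables $n_y$ and $T_y$ are independent. We have $\Prob(n_y=n)=V(y)/\ph(n)$ for each $\cP$-number $n$ free of prime factors $>y$, and $V(y)\asymp1/\log 2y$ by Mertens' theorem. Moreover, $\E e^{yT_y}\leq\exp(O(y\sum_{p>y}p^{-2}))\ll1$. Hence
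\beq\label{tail}
\E T_y\ll\frac1{y\log 2y},\qquad \Prob(T_y>t/y)\ll e^{-t}\quad(t>0).
\eeq
Finally, for distinct square-free $m,n$, we have\footnote{The fractions $\ph(n)/n$ and $\ph(m)/m$ are different (cancel the common primes and look at the largest remaining one), so they differ by at least $1/(mn)$.}
\beq\label{sep}
|g(n)-g(m)|\geq\frac1{mn}.
\eeq

\subsection{The peaks of $\la$}
Set $\Lambda(r):=\la([0,r])$. For $\la=\mu$, much sharper forms of the following lemma can be found in \cite{Te-To}.

\begin{Lemma}\label{l:zero}
For $0<r\leq1/10$, we have
$$\Lambda(r)\asymp\frac1{\log(1/r)},\qquad \Lambda(2r)-\Lambda(r)\ll\frac1{\log^2(1/r)}.$$
\end{Lemma}
\begin{proof}
Let $y=1/(3r)$. If $X\leq2r$ then $n_y=1$. Hence $\Lambda(r)=V(y)\Prob(T_y\leq r)$ and $\Lambda(2r)-\Lambda(r)\leq V(y)\Prob(T_y>r)$. By \eqref{tail}, $\Prob(T_y>r)\ll1/\log(1/r)$. This gives both claims for small $r$, and the remaining range follows by monotonicity.
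\end{proof}

The next lemma says that, very close to $g(m)$, the measure $\la$ is a copy of its own peak at $0$, up to a small error.

\begin{Lemma}\label{l:peak}
Let $m$ be a $\cP$-number and let $E_m$ be the event that $\xi_p=1$ for all $p|m$.\\
(a) If $r\leq1/p$ for all $p|m$ then, for each Borel set $E\subset(-\infty,r]$,
$$\Prob(E_m,\ X-g(m)\in E)=\la(E)/\ph(m).$$
(b) If $m\leq r^{-1/13}$ then $\Prob(E_m^c,\ |X-g(m)|\leq r)\ll r^{1/15}$.
\end{Lemma}
\begin{proof}
(a) Let $X'$ be the part of $X$ coming from the primes $p\nmid m$. The left-hand side equals $\Prob(X'\in E)/m$. Since $a_p>r$ for $p|m$, we also have $\la(E)=\frac{\ph(m)}m\Prob(X'\in E)$.

(b) We can assume that $r$ is small. Let $y=r^{-1/3}$, so $m\leq y^{3/13}$. By \eqref{tail}, the event $T_y>y^{-1/2}$ is negligible. On the rest of our event, $n_y\neq m$ and $|g(n_y)-g(m)|\leq2y^{-1/2}$. By \eqref{sep}, $n_y\geq y^{1/2}/(2m)\geq y^{1/4}$. As the prime factors of $n_y$ are at most $y$, we can write $n_y=dn$ with $y^{1/4}\leq d\leq y^{5/4}$. For given $n$ and $T_y$, at most one such square-free $d$ satisfies
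$$|g(d)+g(n)+T_y-g(m)|\leq r,$$
again by \eqref{sep}, because $y^{-5/2}>2r$. Since $\ph(d)\gg y^{1/5}$, the probability is
$\ll y^{-1/5}\sum_nV(y)/\ph(n)=r^{1/15}$, where $n$ runs over the $\cP$-numbers free of prime factors $>y$.
\end{proof}

We will also need peaks of a given height at a given place. They come from a greedy procedure of the kind used by Wolke \cite{Wo} (see also \cite{Al-Fo-Za}). The proof is postponed to Section~\ref{s:app}.

\begin{Prop}\label{p:chain}
There is an absolute constant $C$ with the following property. Let $J\subset(0,\infty)$ be compact and let $0<r<r_0(J,\cP)$. For each $x\in J$, there is a set $\mathcal N$ of $\cP$-numbers $n\leq r^{-6}$, free of prime factors $>2/r$, such that
$$\frac r2\leq x-g(n)\leq r\ \text{ for }n\in\mathcal N,\qquad \sum_{n\in\mathcal N}\frac1n\geq r\Big(\log\frac1r\Big)^{-C}.$$
\end{Prop}

\begin{Cor}\label{c:steer}
For $x\in J$ and $0<\delta<\delta_0(J,\cP)$, there is a $\cP$-number $m$ with $\delta^{-8}\leq m\leq2\delta^{-8}$ and $|g(m)-x|\leq\delta$.
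\end{Cor}
\begin{proof}
Take $n$ from Proposition~\ref{p:chain} with $r=\delta$, and multiply it by a prime $p\in\cP\cap[\delta^{-8}/n,2\delta^{-8}/n]$. Then $p\geq\delta^{-2}$, so $p\nmid n$ and $a_p\leq\delta$.
\end{proof}

\subsection{Most of the mass lies on high peaks}
The estimate behind the next lemma is a probabilistic counterpart of the upper bounds for integers with dense divisors due to Tenenbaum \cite{Te} and Saias \cite{Sa}. We obtain it by optional stopping. For $M\geq10$ and square-free $n$, set
$$\rho_n:=\frac1{Mn\log^2(3n)},\qquad \Omega_M:=\bigcup_nB(g(n),2\rho_n),$$
so that $|\Omega_M|\ll1/M$.

\begin{Lemma}\label{l:kill}
For $M\geq10$ and $y\geq16$, there is a measure $\la_{M,y}$ such that
$$\|\la_{M,y}\|\ll\frac{\log M+\log\log y}{\log y}$$
and $\la(B(x,r))=\la_{M,y}(B(x,r))$ for all $x\notin\Omega_M$ and $r\leq1/y$.
\end{Lemma}
\begin{proof}
Let $D$ be the union of the intervals $[g(n),g(n)+\rho_n]$ with $\rho_n\geq1/y$, and let $\la_{M,y}$ be the restriction of $\la$ to $\R\setminus D$. If $x\notin\Omega_M$ and $r\leq1/y$ then $B(x,r)$ does not meet $D$. So we only need to bound $\Prob(X\notin D)$.

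Put $H:=M\log^3y$, and let $\tau$ be the least integer $z\geq1$ with $Hn_z\leq z$. This is a stopping time. If $\tau\leq y$ and $n=n_\tau$ then
$$\rho_n\geq\frac1{Mn\log^2y}\geq\frac{\log y}\tau\geq\frac1y,$$
so $X\in D$ unless $T_\tau>(\log y)/\tau$. Conditioning on the value of $\tau$ and using \eqref{tail}, we obtain $\Prob(X\notin D)\leq\Prob(\tau>y)+O(1/y)$.

By Mertens' theorem, we can choose a constant $C_0$ so that the martingale
$$Z_z:=\log(Hn_z)-\sum_{p\leq z,\ p\in\cP}\frac{\log p}p+C_0$$
satisfies $Z_z\geq1+\log(Hn_z/z)$ for all $z\geq1$. For $z\leq\tau$, we have $Hn_z>z/2$, whence $Z_z>0$. Fix $z=\lfloor\sqrt y\rfloor$. By optional stopping,
\beq\label{stop}
\E\big(Z_z\mathbf 1_{\tau>z}\big)\leq Z_1\ll\log H.
\eeq
Now condition on $(\xi_p)_{p\leq z}$, assume that $\tau>z$, and put $w:=\lceil Hn_z\rceil$. If $w\leq y$ then $\tau>y$ forces $\xi_p=1$ for some $z<p\leq w$, and this has probability at most
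$$\sum_{z<p\leq w}\frac1p\ll\frac{1+\log(w/z)}{\log z}\ll\frac{Z_z}{\log y}.$$
If $w>y$ then $Z_z\gg\log y$, and the same bound is trivial. In view of \eqref{stop}, $\Prob(\tau>y)\ll\log H/\log y$.
\end{proof}

\begin{Cor}\label{c:rate}
For almost every $x$, we have
$$\la(B(x,r))\ll_x\frac{r\,(\log\log\frac1r)^3}{\log\frac1r}\quad\text{as }r\to0.$$
In particular, $\la$ is singular.
\end{Cor}
\begin{proof}
Fix $M$ and let $y_i=\exp(2^i)$. By Lemma~\ref{l:kill} and \eqref{weak}, the set where $\cM\la_{M,y_i}>i^32^{-i}$ has measure $\ll_Mi^{-2}$. By the Borel--Cantelli lemma, for almost every $x\notin\Omega_M$, all large $i$ and all $r\leq1/y_i$, we have $\la(B(x,r))\leq i^32^{-i}r$. It remains to let $M\to\infty$.
\end{proof}

\section{Positive derivative -- proof of Theorem~\ref{t:main}}\label{s:main}
\subsection{Random translates with a prescribed density}
We keep the notation of Section~\ref{s:model}. Fix $0<\kappa\leq1/10$ and $0<\gamma\leq1$, and put $h_s:=\kappa^s$. Suppose that we are given disjoint finite sets $R_s$, $s\geq s_0$, and weights $\omega_p>0$, $p\in R_s$, such that
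\beq\label{wagi}
\omega_p\ll h_s^{1+\gamma}\ \text{ for }p\in R_s,\qquad W_s:=\sum_{p\in R_s}\omega_p\gg h_s^{1-\gamma}.
\eeq

\begin{Prop}\label{p:feedback}
For each sufficiently large $s_1$, there are Borel functions $\theta_s\geq0$ on $\R$, independent of the weights and equal to zero for $s<s_1$, such that
$$\theta_s\ll s,\qquad {\rm supp}\,\theta_s\subset B(0,h_{s-1}),\qquad \int\theta_s\leq W_s,$$
and the following holds. Independently for each $s$ and $p\in R_s$, call $p$ {\em active} or not, and choose a point $\zeta_p$, so that
\beq\label{prawo}
\Prob(p\text{ is active},\ \zeta_p\in E)=\frac1{W_s}\int_E\theta_s\quad\text{for Borel sets }E.
\eeq
Then, almost surely, the measure $\nu(E):=\sum_{p\text{ active}}\omega_p\la(E-\zeta_p)$ satisfies
$$\lim_{r\to0}\frac{\nu([0,r])}r=\lim_{r\to0}\frac{\nu([-r,0])}r=1.$$
\end{Prop}
\begin{proof}
{\bf Step 1. Definition of $\theta_s$.} Put $\Lambda_s:=\Lambda(h_s)$. By Lemma~\ref{l:zero},
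\beq\label{Ls}
\Lambda_s\asymp1/s,\qquad \Lambda_s-\Lambda_{s+1}\ll1/s^2.
\eeq
Let $\beta_s(z):=\max(0,1-|s-\log|z|/\log\kappa|)$, with $\beta_s(0)=0$. This even function is supported on $h_{s+1}\leq|z|\leq h_{s-1}$ and has Lipschitz constant $\ll1/h_s$. The $\beta_s$ add up to $1$ in a punctured neighbourhood of~$0$.

Let $\Theta_s(t)$ be equal to $1$ for $t\leq h_s^{-1-\gamma/4}$, to $0$ for $t\geq h_s^{-1-\gamma/2}$, and affine in $\log t$ in between. It is non-increasing, and
\beq\label{lip}
|\Theta_s(t)-\Theta_s(t')|\ll\frac{|\log(t/t')|}s.
\eeq
Set $\cM_j(z):=\sup_{r\geq h_j}\la(B(z,r))/r$. We have $0<\cM_j\leq\cM_{j+1}\leq\cM_j/\kappa$. By Corollary~\ref{c:rate} and \eqref{sing}, $\cM_j(z)\to\infty$ for $\la$-almost every $z$. Hence, in view of \eqref{Ls} and \eqref{lip}, the numbers
$$K(s,j):=\frac1{\Lambda_s}\int\beta_s(z)\,\Theta_s(\cM_j(z))\,d\la(z)$$
satisfy
\beq\label{K}
K(s,j)\ll\frac1s,\quad 0\leq K(s,j)-K(s,j+1)\ll\frac1{s^2},\quad \lim_{j\to\infty}K(s,j)=0.
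\eeq
Take $s_1$ so large that $K(s,j)\leq1$ for $s\geq s_1$, and define recursively
\beq\label{cj}
c_j:=1-\sum_{s_1\leq s<j}c_sK(s,j)\qquad(j\geq s_1).
\eeq
Then
$$c_{j+1}=c_j\big(1-K(j,j+1)\big)+\sum_{s_1\leq s<j}c_s\big(K(s,j)-K(s,j+1)\big).$$
By induction, $0\leq c_j\leq1$ for all $j$. By \eqref{K} and dominated convergence,
\beq\label{slow}
c_{j+1}-c_j\to0.
\eeq
For $s\geq s_1$, we now put
$$\theta_s(z):=\frac{c_s}{\Lambda_s}\,\beta_s(z)\,\Theta_s(\cM\la(-z)),\qquad \theta:=\sum_{s\geq s_1}\theta_s.$$
We have $\theta_s\ll s$ and $\int\theta_s\ll sh_s$, so $\int\theta_s\leq W_s$ if $s_1$ is large. Note that, almost surely,
\beq\label{good}
\cM\la(-\zeta_p)\leq h_s^{-1-\gamma/2}\quad\text{for all active }p\in R_s.
\eeq

{\bf Step 2. The expectation.} Let $I=[0,r]$ or $I=[-r,0]$, where $h_{j+1}<r\leq h_j$. We claim that, as $r\to0$,
\beq\label{mean}
\E\nu(I)=\int\Big(\int_I\theta(v-z)\,dv\Big)d\la(z)=(1+o(1))r.
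\eeq
The first equality follows from \eqref{prawo}. As $\theta(z)\ll\max(0,\log(1/|z|))$, the inner integral is always $\ll jr$. Put $L:=\lfloor\sqrt j\rfloor$. We consider three ranges of $z\geq0$.

The range $h_{j+L}<z\leq h_{j-L}$ has $\la$-measure $\ll L/j^2$ by \eqref{Ls}, so it contributes $o(r)$.

The range $z\leq h_{j+L}$ has $\la$-measure $(1+o(1))\Lambda_j$. Fix $\vep>0$. The points $v\in I$ with $|v-z|\leq\vep r$ contribute $O(\vep r(j+\log\frac1\vep))$ to the inner integral. At the other points, only the indices $s=j+O_\vep(1)$ matter. For these, $c_s/\Lambda_s=(c_j+o(1))/\Lambda_j$ by \eqref{Ls} and \eqref{slow}, while, by \eqref{weak}, $\Theta_s(\cM\la(z-v))=1$ outside a set of $v$ of measure $O_\vep(h_j^{1+\gamma/4})$. As $\vep$ is arbitrary, this range contributes $(c_j+o(1))r$.

It remains to consider $z>h_{j-L}$. Let $rG_s$ be the contribution of $\theta_s$ to this range. Only the points $z\in[h_{s+2},h_{s-2}]$ matter. Hence $G_s\ll1/s$ by \eqref{Ls}, and $G_s=0$ for $s\geq j-L+2$. The indices $j-L-2\leq s<j$ thus contribute $O(L/j)$ to each of the sums $\sum_sG_s$ and $\sum_sc_sK(s,j)$. For the smaller indices, we use the estimates
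\beq\label{logav}
\cM\la(z-v)\geq\frac{\cM_j(z)}2\ \text{ for }v\in I,\qquad \frac1r\int_I\Big|\log\frac{\cM\la(z-v)}{\cM_j(z)}\Big|\,dv\ll1.
\eeq
The first one holds since $B(z,\rho)\subset B(z-v,2\rho)$ for $\rho\geq h_j$. For the second one, the radii $\rho\geq h_j$ contribute at most $2\cM_j(z)$ to $\cM\la(z-v)$. The smaller radii involve only the restriction of $\la$ to $B(z,2h_j)$, whose mass is at most $2h_j\cM_j(z)$. By \eqref{weak}, for $t>2$, the set of $v\in I$ with $\cM\la(z-v)>t\cM_j(z)$ has measure $\ll r/t$, and \eqref{logav} follows.

Now \eqref{Ls}, \eqref{lip}, \eqref{logav} and $\beta_s(v-z)=\beta_s(z)+O(\kappa^{j-s})$ give
$$|G_s-c_sK(s,j)|\ll s^{-2}+\kappa^{j-s}\qquad(s<j-L-2).$$
Moreover, for a fixed $s$, both $K(s,j)$ and $G_s$ tend to $0$ as $j\to\infty$; for $G_s$, use the first part of \eqref{logav}. It follows that
$$\sum_sG_s=\sum_{s_1\leq s<j}c_sK(s,j)+o(1)=1-c_j+o(1)$$
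by \eqref{cj}. Adding the three contributions, we obtain \eqref{mean}.

{\bf Step 3. Old translates.} For large $i$, put $N=N_i:=\lfloor2^{i/10}\rfloor$. Let $\nu_i$ be the part of $\nu$ coming from the sets $R_s$ with $s\leq N$, and let
$$Y_i:=\sup_{r\leq h_{2^i}}\frac{\nu_i(B(0,r))}r.$$
We apply Lemma~\ref{l:kill} with $M=h_N^{-3}$ and $y=1/h_{2^i}$, so that $\|\la_{M,y}\|\ll N2^{-i}$. Together with \eqref{good}, it shows that, for $r\leq1/y$, $s\leq N$ and active $p\in R_s$,
$$\frac{\la(B(-\zeta_p,r))}r\leq\min\big(\cM\la_{M,y}(-\zeta_p),h_N^{-2}\big)+h_N^{-2}\mathbf 1_{\Omega_M}(-\zeta_p).$$
By \eqref{weak}, the integral of $\min(\cM\la_{M,y},h_N^{-2})$ over $[-1,1]$ is
$$\ll N2^{-i}\log(2^ih_N^{-2})\ll N^22^{-i}.$$
Since $\sum_{s\leq N}\theta_s\ll N$, we get $\E Y_i\ll N^32^{-i}+Nh_N$. This is summable over~$i$, so $Y_i\to0$ almost surely and in mean.

{\bf Step 4. Concentration.} Let $I$ be as in Step~2, with $2^i\leq j<2^{i+1}$. By \eqref{wagi} and \eqref{good}, $(\nu-\nu_i)(I)$ is a sum of independent non-negative variables, each of them $\ll rh_{N_i}^{\gamma/2}$. Its mean is $(1+o(1))r$ by Steps~2 and~3, so its variance is $\ll r^2h_{N_i}^{\gamma/2}$. By Chebyshev's inequality, it differs from its mean by more than $r/j$ with probability $\ll j^2h_{N_i}^{\gamma/2}$. These probabilities are summable over all $j$ and all radii $r=\ell h_j/j$ with integer $\ell$, $\kappa j<\ell\leq j$. By the Borel--Cantelli lemma and Step~3, almost surely $\nu(I)/r\to1$ along these radii. The ratio of consecutive such radii tends to~$1$, and the result follows by monotonicity.
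\end{proof}

To discard unwanted translates, we add up weak type inequalities, as in \cite{St-We}.

\begin{Lemma}\label{l:sum}
Let $\sigma_i$, $i\geq1$, be finite singular measures. Let $Z_i$ be real random variables and let $E_i$ be events such that $\Prob(E_i,\ Z_i\in E)\leq D_i|E|$ for all Borel sets $E$. If $\sum_i(D_i\|\sigma_i\|)^{3/4}<+\infty$ then, almost surely,
$$\sum_i\mathbf 1_{E_i}\,\sigma_i(B(Z_i,r))=o(r)\quad\text{as }r\to0.$$
\end{Lemma}
\begin{proof}
Let $Y_i=\mathbf 1_{E_i}\cM\sigma_i(Z_i)$. By \eqref{weak}, $\Prob(Y_i>t)\ll D_i\|\sigma_i\|/t$. So $Y_i$ is almost surely finite and $\E\min(1,Y_i)\ll(D_i\|\sigma_i\|)^{3/4}$. Hence $\sum_iY_i<+\infty$ almost surely. By \eqref{sing}, each term of our sum is almost surely $o(r)$, and we conclude by dominated convergence.
\end{proof}

\subsection{Construction of the function}
Fix an integer $A\geq2$ and a compact interval $J\subset(0,\infty)$, and let $x$ be uniformly distributed on $J$. We will define random numbers $b_p$ such that
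\beq\label{cel1}
|b_p-a_p|\leq p^{-A},\qquad |\{p\leq y\colon b_p\neq a_p\}|\ll y^{1/A},
\eeq
$\mu_b$ is singular and, almost surely,
\beq\label{cel2}
\mu_b(x+I)=(ce^{-x}+o(1))r\quad\text{for }I=[0,r]\text{ and }I=[-r,0].
\eeq
This suffices. Indeed, by Fubini's theorem, such numbers then exist for almost every $x\in J$. The function $f$ from \eqref{zmiana} satisfies $F_f'(e^{-x})=c$ and $|f(p)-\ph(p)|\leq p^{1-A}$, while $A$ and $J$ are arbitrary.

Put
$$k:=100A^2,\qquad \delta_s:=\frac{2^{-A(s+1)}}{k+2}.$$
For each large $s$, choose disjoint sets $Q_s$, $R_s$ of primes in $[2^s,2^{s+1})$ with
$$|Q_s|=k,\qquad |R_s|=\lceil2^{s/A}\rceil.$$
We apply Corollary~\ref{c:steer} to the set of primes lying outside all the sets $Q_s\cup R_s$. For $s\geq s_0$ and $p\in R_s$, it gives a square-free product $m_p=m_p(x)$ of such primes (we take the least one) for which
\beq\label{mp}
\delta_s^{-8}\leq m_p\leq2\delta_s^{-8},\qquad \Big|g(m_p)+a_p+\sum_{q\in Q_s}a_q-x\Big|\leq\delta_s.
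\eeq
As $g(m_p)$ is bounded, $\ph(m_p)\asymp2^{8As}$. Here and below, the implied constants may depend on $A$, $J$, $c$ and the chosen sets of primes, but not on $x$.

Let $\cR:=\bigcup_{s\geq s_0}(Q_s\cup R_s)$. Let $\cP$ consist of all the other primes, and let $\la$ be the corresponding measure from Section~\ref{s:model}. We will have $b_p=a_p$ for $p\in\cP$. For a finite set $S\subset\cR$, write
$$b(S):=\sum_{p\in S}b_p,\qquad w_S:=\prod_{p\in S}\frac1{p-1},\qquad v:=\prod_{p\in\cR}\Big(1-\frac1p\Big)>0.$$
Conditioning on the set $\{p\in\cR\colon\xi_p=1\}$, which is almost surely finite, we obtain
\beq\label{rozklad}
\mu_b(x+I)=v\sum_Sw_S\,\la\big(x-b(S)+I\big).
\eeq
In particular, $\mu_b$ is singular, whatever the values $b_p$, $p\in\cR$, are.

For $p\in R_s$, set
$$S_p:=Q_s\cup\{p\},\qquad \omega_p:=\frac{v\,w_{S_p}}{ce^{-x}\ph(m_p)}\asymp2^{-(k+8A+1)s}.$$
These weights satisfy \eqref{wagi} with
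$$\kappa:=2^{-B},\qquad B:=k+8A+1-\frac1{2A},\qquad \gamma:=\frac1{2AB}.$$
Given $x$, we choose the active primes and their points $\zeta_p$ as in Proposition~\ref{p:feedback}, with $s_1$ large. If $p\in R_s$ is not active, we let $\zeta_p$ be uniformly distributed on $[-\delta_s,\delta_s]$. In both cases $|\zeta_p|\leq\delta_s$. For $q\in Q_s$, let $\eta_q$ be uniformly distributed on $[-\delta_s,\delta_s]$. Given $x$, all these choices are independent. Finally, we put
\beq\label{bp}
b_q:=a_q+\eta_q\quad(q\in Q_s),\qquad b_p:=x+\zeta_p-g(m_p)-\sum_{q\in Q_s}b_q\quad(p\in R_s).
\eeq
By \eqref{mp},
\beq\label{male}
|b_p-a_p|\leq(k+2)\delta_s\leq p^{-A}\quad\text{for all }p\in Q_s\cup R_s,
\eeq
so \eqref{cel1} holds. It remains to prove \eqref{cel2}.

\subsection{The main terms}
We first consider the terms of \eqref{rozklad} with $S=S_p$, where $p\in R_s$ is active. By \eqref{bp}, $x-b(S_p)=g(m_p)-\zeta_p$. Define a singular signed measure $\sigma_p$ by
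$$\la(g(m_p)+E)=\frac{\la(E)}{\ph(m_p)}+\sigma_p(E).$$
Its total variation $|\sigma_p|$ has mass at most $2$. Put $r_s:=2^{-150As}$. As $s\geq s_1$ is large, we have $m_p\leq r_s^{-1/13}$ and $|\zeta_p|\leq r_s/2$. By Lemma~\ref{l:peak},
$$|\sigma_p|(B(0,r_s))\ll2^{-10As}.$$
The terms under consideration add up to
$$ce^{-x}\nu(I)+v\sum_{p\text{ active}}w_{S_p}\sigma_p(I-\zeta_p),$$
and $\nu(I)=(1+o(1))r$ almost surely, by Proposition~\ref{p:feedback}. We show that the last sum is almost surely $o(r)$, for each fixed $x$.

The part of $|\sigma_p|$ outside $B(0,r_s)$ gives no mass to $I-\zeta_p$ if $r<r_s/2$, and so it always gives mass at most $4r/r_s$. Since $k\geq200A$, we have $\sum_s\sum_{p\in R_s}w_{S_p}/r_s<+\infty$. By dominated convergence, these parts contribute~$o(r)$.

To the parts inside $B(0,r_s)$, we apply Lemma~\ref{l:sum}. By \eqref{prawo}, on the event that $p$ is active, $\zeta_p$ has density $\ll s/W_s$, and
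\beq\label{gestosc}
w_{S_p}\frac s{W_s}\ll s\,\ph(m_p)\frac{\omega_p}{W_s}\ll s2^{8As}.
\eeq
So the series to be checked is $\ll\sum_s|R_s|(s2^{-2As})^{3/4}$, and it converges.

\subsection{The remaining terms}
We show that all the other terms of \eqref{rozklad} contribute $o(r)$ almost surely. We use Lemma~\ref{l:sum} with the measures $w_S\la$ and the variables $Z_S:=x-b(S)$. Note that
\beq\label{zbiez}
\sum_{p\in Q_s\cup R_s}w_{\{p\}}^{3/4}\ll2^{-s/4},\qquad \sum_S(1+|S|)\,w_S^{3/4}\leq\prod_{p\in\cR}\big(1+2w_{\{p\}}^{3/4}\big)<+\infty.
\eeq
We call $s$ a {\em stage} of $S$ if $S\cap(Q_s\cup R_s)\neq\emptyset$. A stage is {\em complete} if this intersection equals $S_p$ for some $p\in R_s$. By \eqref{bp}, the variable $\eta_q$, $q\in Q_s$, enters $b(S)$ with the coefficient $\mathbf 1_S(q)-|S\cap R_s|$. If $s$ is an incomplete stage then one of these integers is non-zero. Therefore,
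\beq\label{niepelny}
\begin{array}{c}\mbox{if $s$ is an incomplete stage of $S$ then, given $x$,}\\ \mbox{the variable $Z_S$ has density at most $1/(2\delta_s)$.}\end{array}
\eeq

{\bf Case 1.} $S=\emptyset$, or the first stage $s$ of $S$ is incomplete. The variable $Z_\emptyset=x$ has density $1/|J|$. For $S\neq\emptyset$, by \eqref{male}, $Z_S$ lies within $(k+2)|S|\delta_s$ of $x-\sum_{p\in S}a_p$. Averaging \eqref{niepelny} over $x$, we see that $Z_S$ has density at most $(k+2)|S|/|J|$. The required series converges by \eqref{zbiez}.

From now on, the first stage $s$ of $S$ is complete. Thus $S=S_p\cup S'$, where $p\in R_s$ and all stages of $S'$ are larger than $s$. We have $w_S\ll2^{-ks}w_{S'}$.

{\bf Case 2.} $S'$ has an incomplete stage $s'\leq32As$, or $p$ is not active. In the former situation we use \eqref{niepelny}, and in the latter we use the uniform distribution of $\zeta_p$. Either way, on the relevant event, $Z_S$ has density $\ll2^{32A^2s}$. By \eqref{zbiez}, the required series is
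$$\ll\sum_s|R_s|\big(2^{(32A^2-k)s}\big)^{3/4}<+\infty.$$

{\bf Case 3.} $S'\neq\emptyset$ has no incomplete stage $s'\leq32As$, and $p$ is active. Then $S'$ has a complete stage larger than $s$, or it has a stage larger than $32As$. By \eqref{zbiez}, the sum of $w_{S'}^{3/4}$ over all such sets $S'$ is
$$\ll\sum_{s'>s}2^{-3ks'/4}+\sum_{s'>32As}2^{-s'/4}\ll2^{-8As}.$$
Given $x$, the variable $b(S')$ is independent of the choices made for $p$. So, on the event that $p$ is active, $Z_S=g(m_p)-\zeta_p-b(S')$ has density $\ll s/W_s$. By \eqref{gestosc}, which is uniform in $x$, the required series is
$$\ll\sum_s|R_s|\,(s2^{8As})^{3/4}\,2^{-8As}<+\infty.$$

These cases and the main terms exhaust \eqref{rozklad}. This proves \eqref{cel2}, and hence Theorem~\ref{t:main}.\qed

\section{How fast do the increments of $F$ decay?}
From now on, $\cP$ is the set of all primes, so $\la=\mu$. The change of variable $x=-\log u$ is smooth and locally bi-Lipschitz, so it is enough to prove the analogues of Theorems~\ref{t:incr} and~\ref{t:spec} for $\mu$ on $(0,\infty)$.

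\vspace{2ex}

\noindent
{\em Proof of Theorem~\ref{t:incr}.}
(i) Let $\mathcal N$ be given by Proposition~\ref{p:chain}, and let $y=2/r$. If $n_y\in\mathcal N$ and $T_y\leq r/2$ then $X\in[x-r,x]$. By \eqref{tail}, for small $r$,
$$\mu([x-r,x])\geq\frac{V(y)}2\sum_{n\in\mathcal N}\frac1{\ph(n)}\gg r\Big(\log\frac1r\Big)^{-C-1}.$$

(ii) This is Corollary~\ref{c:rate}.

(iii) Suppose that $x\in\Omega_M$, say $|x-g(n)|\leq2\rho_n$. By Lemmas~\ref{l:zero} and~\ref{l:peak}~(a),
$$\cM\mu(x)\geq\frac{\Lambda(\rho_n)}{3\rho_n\ph(n)}\gg\frac{M\log^2(3n)}{\log(1/\rho_n)}\gg\frac M{\log M}.$$
At a point where the derivative is finite, we have $\cM\mu(x)<+\infty$, so $x\notin\Omega_M$ for all large $M$. The set under consideration is therefore contained in the union, over integers $M\geq10$, of the sets
$$\Gamma_M:=\{x\notin\Omega_M\colon \mu(B(x,r))\geq r/M\text{ for all }r\leq1/M\}.$$
For small $r$, take a maximal $3r$-separated subset of $\Gamma_M$. The balls of radius $r$ around its points are disjoint and, by Lemma~\ref{l:kill}, each of them has $\la_{M,1/r}$-measure at least $r/M$. Hence $\Gamma_M$ is covered by
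$$\ll_M\frac{\log\log(1/r)}{r\log(1/r)}$$
balls of radius $3r$, and so its Hausdorff measure for our gauge is finite.\qed

\section{Local exponents -- proof of Theorem~\ref{t:spec}}
We write $d(x)=\liminf_{r\to0}\log\mu(B(x,r))/\log r$. By Theorem~\ref{t:incr}, $0\leq d\leq1$ everywhere and $d=1$ almost everywhere. This settles the case $\alpha=1$. As for any finite measure,\footnote{Let $\alpha'>\alpha$. Each point of the set is the centre of arbitrarily small balls with $\mu(B(x,r))\geq r^{\alpha'}$. By the $5r$-covering lemma, the set has finite $\alpha'$-dimensional Hausdorff measure.}
\beq\label{gora}
\dim_H\{x\colon d(x)\leq\alpha\}\leq\alpha.
\eeq
By Lemmas~\ref{l:zero} and~\ref{l:peak}~(a), $d$ vanishes at the points $g(n)$, and these are dense in $(0,\infty)$. This settles the case $\alpha=0$.

Let $0<\alpha<1$. We build a Cantor set of Jarn\'{\i}k type. Choose a square-free $n_0$ with $g(n_0)$ in the given open interval, take a small $t_0>0$, and put $t_{i+1}:=t_i^{1+1/\alpha}$. Let $P_i$ be the set of primes with $t_i\leq a_p\leq\frac32t_i$. By the Prime Number Theorem, $|P_i|\asymp1/(t_i\log(1/t_i))$. The intervals of level $i$ are
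$$g(n)+[t_i,2t_i],\quad\text{where }n=n_0p_0\cdots p_{i-1},\ p_\ell\in P_\ell.$$
By \eqref{sep}, the numbers $a_p$, $p\in P_i$, are at least $t_i^2/4$ apart. As $1+1/\alpha>2$ and $t_0$ is small, each interval of level $i$ contains $|P_i|$ disjoint intervals of level $i+1$. Let $\mathcal C$ be the resulting Cantor set, and let $\sigma$ be the probability measure on it which gives equal mass to all intervals of the same level. Since
$$\sum_{\ell<i}\log\frac1{t_\ell}=\alpha\log\frac1{t_i}+O(1),$$
each $n$ of level $i$ is of size $t_i^{-\alpha+o(1)}$, and each interval of level $i$ has $\sigma$-measure $t_i^{\alpha+o(1)}$.

If $x\in g(n)+[t_i,2t_i]$ then, by Lemmas~\ref{l:zero} and~\ref{l:peak}~(a),
$$\mu(B(x,2t_i))\geq\Lambda(t_i)/\ph(n)\geq t_i^{\alpha+o(1)}.$$
Thus $d\leq\alpha$ on $\mathcal C$. On the other hand, a ball of radius $r\in[t_{i+1},t_i]$ meets $O(1+r/t_i^2)$ intervals of level $i+1$, so its $\sigma$-measure is at most
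$$t_{i+1}^{\alpha+o(1)}+r\,t_i^{\alpha-1+o(1)}\leq r^{\alpha+o(1)}.$$
It follows that $\sigma$ vanishes on all sets of dimension less than $\alpha$. By \eqref{gora}, $\sigma(\{d<\alpha\})=0$. Hence $\{x\in\mathcal C\colon d(x)=\alpha\}$ has full $\sigma$-measure, so its dimension is at least $\alpha$. The opposite inequality is \eqref{gora}.\qed

\section{Appendix}\label{s:app}
\subsection{Proof of Proposition~\ref{p:chain}}
We return to a general set $\cP$ as in Section~\ref{s:model}. List its elements in increasing order, and let $\cP_1$ and $\cP_2$ consist of the primes in odd and in even positions, respectively. By Huxley's theorem \cite{Hu}, the number of primes in $[y,y+z]$ is $(1+o(1))z/\log y$, uniformly for $y^{3/5}\leq z\leq y$. For large $y$, at least a third of them belong to $\cP_2$. It follows that there is $t_*>0$ such that, for $t\leq t_*$ and $t^{4/3}/4\leq w\leq t/4$,
\beq\label{hux}
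\sum_{p\in\cP_2,\ w\leq t-a_p\leq2w}\frac1p\gg\frac w{t\log(1/t)},
\eeq
with an absolute implied constant. Indeed, these primes are of order $1/t$, and they fill an interval of length $\asymp w/t^2\gg t^{-2/3}$. We can assume that $t_*$ is small and that $t_*<\min J$.

Let $2r\leq t\leq t_*$. By a {\em chain for $t$}, we mean a sequence $p_1,\ldots,p_\ell$ of primes from $\cP_2$ such that the numbers $t_0:=t$, $t_i:=t_{i-1}-a_{p_i}$ satisfy
$$2r\leq t_i\leq t_{i-1}^{5/4}\quad(0<i<\ell),\qquad \frac r2\leq t_\ell\leq r.$$
In a chain, $t_{i-1}/2\leq a_{p_i}\leq t_{i-1}$, so $1/t_{i-1}\leq p_i\leq4/t_{i-1}\leq t_{i-1}^{-11/10}$. As $\sum_{j\geq0}(4/5)^j=5$, we have
$$p_1<\ldots<p_\ell\leq\frac2r,\qquad p_1\cdots p_\ell\leq r^{-11/2}.$$
In particular, different chains for $t$ have different products.

Let $U(t)$ be the sum of $1/(p_1\cdots p_\ell)$ over all chains for $t$. We claim that, for an absolute constant $0<c_0<1$ and each integer $j\geq0$,
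\beq\label{ind}
U(t)\geq\frac{c_0^{j+1}r}{t\log(1/r)}\quad\text{whenever}\quad t^{\frac43(\frac54)^j}\leq2r.
\eeq
If $t^{4/3}\leq2r$, this follows from \eqref{hux} with $w=r/2$, using chains of length one. This covers $j=0$. Otherwise, by induction,
$$U(t)\geq\sum_p\frac{U(t-a_p)}p\geq\frac{c_0^jr}{\log(1/r)}\sum_p\frac1{p\,(t-a_p)},$$
where $p\in\cP_2$ satisfies $t^{4/3}\leq t-a_p\leq t^{5/4}$. This range contains $\gg\log(1/t)$ disjoint intervals $[w,2w]$, so the last sum is $\gg1/t$ by \eqref{hux}. This proves \eqref{ind}. We can always take $j\ll\log\log(1/r)$, whence $U(t)\geq r(\log\frac1r)^{-C'}$ with an absolute constant $C'$.

Finally, $a_p\to0$ and $\sum_{p\in\cP_1}a_p=+\infty$. So there is a finite family of square-free products $m$ of primes from $\cP_1$ such that each $x\in J$ satisfies $x-g(m)\in[t_*/2,t_*]$ for one of them. We let $\mathcal N$ consist of the numbers $mp_1\cdots p_\ell$, where $(p_1,\ldots,p_\ell)$ runs over the chains for $x-g(m)$. For small $r$, this set has all the required properties, with $C=C'+1$.\qed

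\end{document}
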